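\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Supergroups with even part $\SL_2$, $\PSL_2$ or $\GL_2$]{A short classification of supergroups with even part $\SL_2$, $\PSL_2$ or $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zubkov's classification of algebraic supergroups with even part $\SL_2$, $\PSL_2$ or $\GL_2$ in characteristic different from two. It uses weight decompositions, Schur's lemma and the Jacobi identity, and needs no modular representation theory. For $\GL_2$ the answer becomes a single theorem with three cases, which also corrects the known list.
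\end{abstract}
\maketitle

\section*{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\neq 2$, possibly zero. This note concerns the affine algebraic supergroups $\mathbb{G}$ over $\Bbbk$ whose even part $G$ is $\SL_2$, $\PSL_2$ or $\GL_2$. They arise, modulo a central torus, from centralizers of subtori in quasi-reductive supergroups, and were classified for that reason by Zubkov \cite{zub}. Our aim is a short and elementary proof of the classification in all three cases.

Such a supergroup amounts to a Harish-Chandra pair $(G,M)$, that is, a $G$-module $M$ with a suitable symmetric bracket $M\times M\to\mathrm{Lie}(G)$. The kernel $K$ of the bracket corresponds to the unipotent radical of $\mathbb{G}$. Write $\s=\mathfrak{sl}_2$, and let $V$ be the standard two-dimensional module.

If $G=\SL_2$ and the bracket is nonzero, then $M/K$ is one of the following modules, each with a unique bracket up to isomorphism (Theorem \ref{SL}):

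1. $V$, which gives the supergroup $\mathrm{SpO}(2|1)$.

2. The Weyl module $V(3)$, with $p=3$, which gives the supergroup $\mathbb{H}(3/1)$ of \cite{bz}.

3. $\Bbbk\oplus\s$, which gives the supergroup $\mathbb{H}(0\oplus 2)$ of \cite{zub}.

If $G=\PSL_2$, only the third possibility survives (Theorem \ref{PSL}). If $G=\GL_2$, there are three types of pairs, and we need not assume $K=0$ to list them (Theorem \ref{GL}):

A. The bracket takes scalar values.

B. $M=W\oplus(\s\otimes\Det^t)$ with $\s W=0$, and the bracket is built from a linear form on $W$ and an invariant symmetric form on $M$.

C. $M=P\oplus P^*\oplus K$ with $\dim P=2$, and the Lie superalgebra of $\mathbb{G}$ is $\mathfrak{sl}(2|1)\oplus K$.

Most of the families in \cite[Section 5]{zub} are instances of type B. One of them, $\mathbb{L}(t)$, violates the Jacobi identity and has to be removed, and some boundary values of parameters have to be added (Remark \ref{corrections}).

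The earlier proofs start from irreducible or highest weight modules. For $p\neq 2,3$, Meyer \cite{meyer} classified all finite-dimensional Lie superalgebras with three-dimensional simple even part, over any field and with no group action assumed. He used the list of irreducible $\mathfrak{sl}_2$-modules and criteria for complete reducibility. In characteristic zero, Hern\'andez \cite{her} treated even parts that are the sum of a simple Lie algebra and a one-dimensional center. Bouarroudj and Zubkov \cite[Theorem 2.25]{bz} settled the pairs $(\SL_2,M)$ with $M$ a highest weight module. The general proof in \cite{zub} combines that theorem with good filtrations, Steinberg's tensor product theorem, blocks, and an induction on Loewy length and dimension.

We start instead from a single vector $v$ with $[v,v]\neq 0$. The Jacobi identity forces the operator $[v,v]$ to map all of $M$ into $\s v$. For a well chosen $v$ this shows at once that $\s M$ is the standard or the adjoint module, and $\s M$ controls the bracket. There is no induction, and the composition series of $M$ plays no role. The elementary identities of Lemma \ref{jacobi} are not new; compare \cite[Lemma 3.1 and Proposition 5.2]{meyer} and \cite[Lemmas 1.4, 1.5 and 5.6]{zub}. From \cite{zub} we also take the idea of splitting a $\mathfrak{gl}_2$-valued bracket into its scalar and traceless parts. None of the classification results above is used.

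Section 1 recalls Harish-Chandra pairs and contains two small lemmas. Sections 2, 3 and 4 treat $\SL_2$, $\PSL_2$ and $\GL_2$ in turn. In Section 5 we locate the families of \cite{zub} in our list and recover their isomorphism criteria.

\section{Auxiliary results}

Modules over algebraic groups are rational and finite-dimensional. For an integer $n$, we write $p\mid n$ if $n=0$ in $\Bbbk$.

Let $G$ be an affine algebraic group with Lie algebra $\g$. A \emph{Harish-Chandra pair} $(G,M)$ consists of $G$, a $G$-module $M$, and a $G$-equivariant symmetric bilinear map $[\ ,\ ]:M\times M\to\g$ such that
\[[v,v]v=0\qquad(v\in M).\]
The action of $\g$ on $M$ is written as juxtaposition. Differentiating the equivariance gives
\begin{equation}\label{leibniz}
[a,[x,y]]=[ax,y]+[x,ay]\qquad(a\in\g,\ x,y\in M).
\end{equation}
Hence the span $[M',M'']$ of the brackets of two $\g$-submodules is an ideal of $\g$. The \emph{kernel} of the pair is $K=\{z\in M\mid [z,M]=0\}$.

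We quote two general facts. First, $\mathbb{G}\mapsto(\mathbb{G}_{ev},\mathrm{Lie}(\mathbb{G})_{\bar 1})$ is an equivalence from affine algebraic supergroups to Harish-Chandra pairs (\cite{mas}, \cite[Theorem 6.1]{ms}). Second, a subpair $(G',M')$ of $(G,M)$ represents a normal supersubgroup if and only if $G'$ is normal in $G$, $M'$ is $G$-stable, $G'$ acts trivially on $M/M'$, and $[M,M']\subseteq\mathrm{Lie}(G')$. The quotient is then represented by $(G/G',M/M')$ (\cite[Theorem 6.6]{ms}, \cite[Theorem 12.11]{mz}).

If $G$ is reductive, the even part of the unipotent radical $\mathrm{R}_u(\mathbb{G})$ is trivial. So $\mathrm{R}_u(\mathbb{G})$ is represented by $(1,K)$, and $\mathbb{G}/\mathrm{R}_u(\mathbb{G})$ by $(G,M/K)$. One calls $\mathbb{G}$ \emph{reductive} if $K=0$, and \emph{split} if $K=M$.

We call $[v,v]$ the \emph{square} of $v$, and say that $v$ is \emph{isotropic} if its square is zero.

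\begin{lm}\label{jacobi}
In any Harish-Chandra pair the following hold.
\begin{enumerate}
\item[(a)] $[v,v]z=-2[v,z]v$ for all $v,z\in M$. In particular, $[v,v]M\subseteq\g v$.
\item[(b)] If $v$ is isotropic, then $[v,z]v=0$ for all $z\in M$.
\item[(c)] $[x,y]z+[y,z]x+[z,x]y=0$ for all $x,y,z\in M$.
\end{enumerate}
\end{lm}
\begin{proof}
For (a), substitute $v+\lambda z$ in $[v,v]v=0$ and take the coefficient of $\lambda$. Part (b) is a special case, and (c) is the polarization of (a) in $v$.
\end{proof}

From now on $G$ is $\SL_2$ or $\GL_2$, except in Section 3. Weights refer to the diagonal torus. Let $e,h,f$ be the usual basis of $\s$, so that
\[[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h,\]
and let $I$ be the identity matrix. Since $p\neq 2$, the algebra $\s$ is simple, and the ideals of $\mathfrak{gl}_2$ are $0$, $\Bbbk I$, $\s$ and $\mathfrak{gl}_2$. In particular, an $\s$-module killed by one nonzero element of $\s$ is killed by $\s$. Since $\s$ is $G$-stable, the subspaces $\s M$ and $M^{\s}=\{z\mid\s z=0\}$ are $G$-submodules of $M$.

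\begin{lm}\label{twist}
Let $L$ be $V$ or $\s$, let $N$ be a $G$-module, and let $\iota:L\to N$ be an isomorphism of $\s$-modules. Then $\iota$ is an isomorphism of $G$-modules $L\otimes\chi\to N$, where $\chi$ is trivial if $G=\SL_2$ and is a power of $\det$ if $G=\GL_2$.
\end{lm}
\begin{proof}
The subspace $\Hom_{\s}(L,N)$ of $\Hom(L,N)$ is $G$-stable, and it equals $\Bbbk\iota$ by Schur's lemma. So $G$ acts on $\iota$ by a character $\chi$.
\end{proof}

When $M$ contains a copy of $\s$, we denote this copy by $\bar\s$ and its elements by $\bar a$, $a\in\s$.

\section{The even part $\SL_2$}

Let $G=\SL_2$. Weights are integers, and $h$ acts on the weight space $M^n$ as $n$. The brackets $[M^m,M^n]$ vanish unless $m+n\in\{0,\pm2\}$. The element $\dot w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ interchanges $M^n$ and $M^{-n}$, and conjugates $e$ to $-f$.

\begin{example}\label{models}
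The following are Harish-Chandra pairs with zero kernel. We define each bracket by its squares.

(1) $M=V$, and $[v,v]$ is the operator $z\mapsto\omega(v,z)v$, where $\omega$ is the invariant symplectic form. This operator is traceless and kills $v$.

(2) $p=3$ and $M=V(3)$. This module is the reduction of the lattice of integral cubic forms $v=c_0X^3+3c_1X^2Y+3c_2XY^2+c_3Y^3$, with $e=X\partial_Y$ and $f=Y\partial_X$. In the coordinates $(c_0,c_1,c_2,c_3)$ we have, modulo $3$,
\[ev=(0,-c_2,c_3,0),\qquad hv=(0,c_1,-c_2,0),\qquad fv=(0,c_0,-c_1,0).\]
The classical Hessian $(v_{XX}v_{YY}-v_{XY}^2)/36=AX^2+BXY+CY^2$, where
\[A=c_0c_2-c_1^2,\qquad B=c_0c_3-c_1c_2,\qquad C=c_1c_3-c_2^2,\]
is a covariant defined over $\mathbb{Z}$. Let $[v,v]=-Ae-Bh+Cf$ be its image under the isomorphism $\mathrm{Sym}^2V\to\s$ that sends $X^2,XY,Y^2$ to $2e,-h,-2f$. Then
\[[v,v]v=(0,\ Ac_2-Bc_1+Cc_0,\ -Ac_3+Bc_2-Cc_1,\ 0)=0.\]
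The kernel is zero because the quadratic form $B$ is nondegenerate.

(3) $M=\Bbbk\oplus\bar\s$, and $[\lambda+\bar a,\lambda+\bar a]=2\lambda a$. This element kills both $\lambda$ and $\bar a$.
\end{example}

In (1) and (2) the vectors of weight $1$ have nonzero squares. The proof divides according to this property.

\begin{pr}\label{standard}
Suppose that some vector of weight $1$ is not isotropic. Then $\s M\simeq V$, and $(G,M/K)$ is isomorphic to the pair (1) or (2) of Example \ref{models}.
\end{pr}
\begin{proof}
After scaling, we have $x\in M^1$ with $[x,x]=e$. Then $ex=[x,x]x=0$. Put $y=fx$ and $N=\Bbbk x+\Bbbk y$. By Lemma \ref{jacobi}(a),
\[eM\subseteq\s x=N\subseteq M^1\oplus M^{-1}.\]
Applying $\dot w$, we get $fM\subseteq M^1\oplus M^{-1}$. Since $fy$ has weight $-3$, it is zero. Also $ey=hx=x$, so $N$ is an $\s$-submodule isomorphic to $V$. As $e$ kills $M/N$, so does $\s$. Thus $N=\s M$, and $N\simeq V$ as a $G$-module by Lemma \ref{twist}. Applying $f$ twice to $[x,x]=e$ gives
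\begin{equation}\label{spo}
[x,x]=e,\qquad [x,y]=-\tfrac12h,\qquad [y,y]=-f.
\end{equation}

Consider the $G$-homomorphism
\[\theta:M\to\Hom(N,\s),\qquad \theta(z)=[z,\,\cdot\,].\]
We claim that $\ker\theta=K$. If $z\in\ker\theta$, then $ez=-2[x,z]x=0$, so $\s$ kills the submodule $\ker\theta$. For $z'\in M$ and $a\in\s$, the right side of
\begin{equation}\label{recover}
[a,[z,z']]=[az,z']+[z,az']
\end{equation}
is then zero, since $az'\in N$. As $\s$ has zero center, $[z,z']=0$. This proves the claim.

Passing to $M/K$, we may assume that $\theta$ is injective. The weights of $\Hom(N,\s)$ are $\pm1$ and $\pm3$, the last two with multiplicity one. The weights of $M/N$ are divisible by $p$, because $h$ kills $M/N$, and they are symmetric about zero. So either $M=N$, or $p=3$ and $\theta(M)$ is the sum of $\theta(N)$ and the two lines of weights $\pm3$.

In each case the pair is unique up to isomorphism. Indeed, \eqref{spo} determines $\theta(N)$, and hence the module $\theta(M)$. The bracket on $M\times N$ is evaluation, and the whole bracket is then determined by \eqref{recover}, since $az,az'\in N$. The pairs (1) and (2) of Example \ref{models} satisfy the hypothesis and have dimensions $2$ and $4$, so they realize the two cases.
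\end{proof}

\begin{pr}\label{adjoint}
Suppose that the bracket is nonzero and that all vectors of weight $1$ are isotropic. Then $M=W\oplus\bar\s$, where $W=M^{\s}$ and $\bar\s=\s M$ is the adjoint module, and
\[[w+\bar a,w'+\bar a']=\varphi(w)a'+\varphi(w')a\qquad(w,w'\in W,\ a,a'\in\s)\]
for a nonzero invariant linear form $\varphi$ on $W$. In particular, $K=\ker\varphi$, and $(G,M/K)$ is isomorphic to the pair (3) of Example \ref{models}.
\end{pr}
\begin{proof}
Using $\dot w$, we see that the vectors of weight $-1$ are isotropic as well. Hence every vector of nonzero weight is isotropic.

The ideal $[M,M]$ equals $\s$, so $[M^m,M^{-m}]=\Bbbk h$ for some $m$. By polarization and scaling there is $v=v_++v_-$, with $v_\pm\in M^{\pm m}$, such that
\[[v,v]=h.\]
Then $hv=0$, so $p\mid m$, and in particular $m\neq\pm2$. The vectors $ev_+$ and $ev_-$ therefore have nonzero weights and are isotropic. Their bracket has weight $4$ and vanishes. So $ev$ is isotropic, and likewise $fv$ is isotropic.

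Applying $e$ and $f$ to $[v,v]=h$ gives $[v,ev]=-e$ and $[v,fv]=f$. Now Lemma \ref{jacobi}(b), for $ev$ and for $fv$, yields
\[e^2v=f^2v=0.\]
Put $u=efv=fev$. Then $hu=0$, and
\[eu=(fe+h)ev=2ev,\qquad fu=(ef-h)fv=2fv.\]
These relations say that the linear map sending $e,h,f$ to $ev,-u,-fv$ is a homomorphism of $\s$-modules $\s\to M$. It is injective because $ev\neq0$. Let $\bar\s$ be its image. By Lemma \ref{jacobi}(a),
\[hM\subseteq\s v\subseteq\bar\s.\]
Hence $\s$ kills $M/\bar\s$. So $\bar\s=\s M$, and this is the adjoint $G$-module by Lemma \ref{twist}.

The Casimir operator $\Omega=h^2+2ef+2fe$ commutes with $\s$, maps $M$ into $\bar\s$, and acts on $\bar\s$ as $8\neq0$. Thus $M=W\oplus\bar\s$ with $W=\ker\Omega$. We have $\s W\subseteq W\cap\bar\s=0$, so $W=M^{\s}$.

It remains to find the bracket. By \eqref{leibniz}, $[W,W]$ is central in $\s$, hence zero. The vector $\bar e$ is isotropic, and applying $f$ to $[\bar e,\bar e]=0$ gives $[\bar e,\bar h]=0$. So the ideal $[\bar\s,\bar\s]$ has no component of weight $2$, and it is zero. Finally, for $w\in W$ the map $a\mapsto[w,\bar a]$ is an endomorphism of the $\s$-module $\s$, hence a scalar $\varphi(w)$. The form $\varphi$ is invariant and nonzero because the bracket is equivariant and nonzero.
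\end{proof}

Following \cite{bz}, call a smooth connected noncommutative supergroup \emph{almost-simple in the strong sense} if its solvable radical is trivial and all its proper normal supersubgroups are finite.

\begin{theorem}\label{SL}
Let $\mathbb{G}$ be a supergroup with even part $\SL_2$. Either $\mathbb{G}$ is split, or $\mathbb{G}/\mathrm{R}_u(\mathbb{G})$ is represented by exactly one of the pairs of Example \ref{models}, with odd part
\[V,\qquad V(3)\ \ (p=3),\qquad\text{or}\qquad\Bbbk\oplus\s.\]
In the first two cases this quotient is almost-simple in the strong sense. In the third, $\mathbb{G}$ has a split normal supersubgroup containing $\mathrm{R}_u(\mathbb{G})$, with purely odd one-dimensional quotient.
\end{theorem}
\begin{proof}
The list is given by Propositions \ref{standard} and \ref{adjoint}. The modules $V$ and $V(3)$ have no zero weight, hence no nonzero trivial quotient. So a proper normal subpair $(G',M')$ has $G'\neq G$, and $G'$ is finite. If $G'$ is also smooth and connected, then $G'=1$ and $M'$ lies in the kernel, which is zero. This proves almost-simplicity. In the third case, take the normal subpair $(G,K\oplus\bar\s)$.
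\end{proof}

The three reductive supergroups obtained here are $\mathrm{SpO}(2|1)$, $\mathbb{H}(3/1)$ and $\mathbb{H}(0\oplus2)$, in this order.

\section{The even part $\PSL_2$}

\begin{theorem}\label{PSL}
Let $\mathbb{G}$ be a supergroup with even part $\PSL_2$. Either $\mathbb{G}$ is split, or $\mathbb{G}/\mathrm{R}_u(\mathbb{G})\simeq\mathbb{H}(0\oplus2)/\mu_2$.
\end{theorem}
\begin{proof}
Since $p\neq2$, the groups $\SL_2$ and $\PSL_2=\SL_2/\mu_2$ have the same Lie algebra. So a pair for $\PSL_2$ is a pair for $\SL_2$ in which all weights are even. If its bracket is nonzero, Proposition \ref{adjoint} applies.
\end{proof}

\section{The even part $\GL_2$}

Let $G=\GL_2$. Decompose the bracket as
\[[x,y]=\beta(x,y)I+\{x,y\},\qquad\{x,y\}\in\s.\]
Here $\beta$ is an invariant symmetric bilinear form, and $\{\ ,\ \}$ is symmetric and equivariant. Let $M_j$ be the submodule on which a scalar matrix $\lambda I\in G$ acts as $\lambda^j$; we call $j$ a \emph{central weight}. Then $M=\bigoplus_jM_j$, the element $I\in\g$ acts on $M_j$ as $j$, and $[M_i,M_j]=0$ unless $i+j=0$.

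Call an invariant symmetric form $\beta$ on $M$ \emph{inert} if $\beta=0$ or $IM=0$. For such a form, the term $\beta(v,v)I$ contributes nothing to $[v,v]v$.

\subsection{Reduction to $\SL_2$}

\begin{pr}\label{inert}
Suppose that $\beta$ is inert and $\{\ ,\ \}\neq0$. Then $M=W\oplus\bar\s$, where $\s W=0$ and $\bar\s\simeq\s\otimes\Det^t$ for some $t\in\mathbb{Z}$, and
\[\{w+\bar a,w'+\bar a'\}=\varphi(w)a'+\varphi(w')a\]
for a nonzero $G$-homomorphism $\varphi:W\to\Det^{-t}$.
\end{pr}
\begin{proof}
Since $\{v,v\}v=[v,v]v=0$, the bracket $\{\ ,\ \}$ makes $(\SL_2,M)$ a Harish-Chandra pair. If this pair is as in Proposition \ref{standard}, then $\s M\simeq V\otimes\Det^i$ for some $i$, by Lemma \ref{twist}. This module has central weight $2i+1\neq0$, so the bracket vanishes on it, contrary to \eqref{spo}.

Therefore Proposition \ref{adjoint} applies. The summands $W=M^{\s}$ and $\bar\s=\s M$ are $G$-stable, and $\bar\s\simeq\s\otimes\Det^t$ by Lemma \ref{twist}. Equivariance of $\{\ ,\ \}$ gives $\varphi(gw)=\det(g)^{-t}\varphi(w)$.
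\end{proof}

\subsection{The remaining case}

Let $P=V\otimes\Det^{t-1}$, where $p\nmid 2t-1$. Then $I$ acts on $P$ by a nonzero scalar, so the action $\g\to\mathrm{End}(P)$ is bijective. Hence the rules
\begin{equation}\label{sl21}
[x,x']=[y,y']=0,\qquad [x,y]x'=y(x)x'-y(x')x\qquad(x,x'\in P,\ y,y'\in P^*)
\end{equation}
define an equivariant symmetric bracket on $P\oplus P^*$. The element $[x,y]$ kills both $x$ and $y$, so this is a Harish-Chandra pair. Its kernel is zero. As in \cite{zub}, we denote the corresponding supergroup by $\mathbb{H}(t)$. Formula \eqref{sl21} does not involve $t$, so all these supergroups have the same Lie superalgebra, that of $\mathbb{H}(1)\simeq\SL(2|1)$.

\begin{pr}\label{noninert}
Suppose that $\beta$ is not inert. Then $M=P\oplus P^*\oplus K$, where $P$ and the bracket on $P\oplus P^*$ are as above for some $t$, and $\g K=0$.
\end{pr}
\begin{proof}
Choose $j$ with $\beta(M_j,M_{-j})\neq0$. Put $P=M_j$ and $Q=M_{-j}$, and let $R$ be the sum of the other $M_i$. The ideal $[P,Q]$ is not contained in $\s$, so it contains $I$. By Lemma \ref{jacobi}(c) we have $[P,Q]R=0$, and so $IR=0$. Since $IM\neq0$, it follows that $p\nmid j$. Thus $I$ is invertible on $P$ and $Q$, and $[P,P]=[Q,Q]=0$.

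Choose weight vectors $x\in P$ and $y\in Q$ with $\beta(x,y)\neq0$. Their weights are opposite, so
\[d=[x,y]=\beta(x,y)I+\gamma h\]
for some $\gamma\in\Bbbk$. By Lemma \ref{jacobi}(b), $dx=dy=0$. Hence $\gamma\neq0$, $hx\neq0$ and $hy\neq0$. By \eqref{leibniz},
\[[ex,y]+[x,ey]=-2\gamma e,\qquad [fx,y]+[x,fy]=2\gamma f.\]
By their weights, both terms of the first sum are multiples of $e$, and at least one is nonzero. So Lemma \ref{jacobi}(b) shows that $e$ kills $x$ or $y$. In the same way $f$ kills $x$ or $y$. Neither vector is killed by both $e$ and $f$, since neither is killed by $h$. Interchanging $j$ and $-j$ if necessary, we may assume that
\[ex=fy=0,\qquad fx\neq0,\qquad ey\neq0.\]

Now $[fx,y]=2\gamma f$, and Lemma \ref{jacobi}(b) for $fx$ gives $f^2x=0$. If $hx=nx$, then $0=ef^2x=2(n-1)fx$, so $n=1$ in $\Bbbk$. Thus $P_0=\Bbbk x+\Bbbk fx$ is a $\g$-submodule, isomorphic to $V$ over $\s$. The ideal $[P_0,Q]$ contains $d$, so it equals $\g$. By Lemma \ref{jacobi}(c),
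\[P=IP\subseteq[P_0,Q]P\subseteq[P,Q]P_0\subseteq P_0.\]
Hence $P\simeq V\otimes\Det^{t-1}$ with $j=2t-1$, by Lemma \ref{twist}. The same argument with $y$ and $ey$ shows that $Q\simeq V$ over $\s$.

Since $P$ and $Q$ are irreducible, $\beta$ pairs them perfectly. From here on let $x,x'\in P$ and $y\in Q$ be arbitrary. Identify $Q$ with $P^*$ by $y(x)=2j\beta(x,y)$, which is the trace of $[x,y]$ on $P$. For fixed $y$, both sides of the last formula in \eqref{sl21} are alternating in $x,x'$; for the left side this is Lemma \ref{jacobi}(b). As $\dim P=2$, their difference is $\omega(x,x')z$, where $z\in P$ and $\omega$ is a nonzero alternating form. As operators on $x'$, both sides have trace $y(x)$. So $\omega(x,z)=0$ for all $x$, whence $z=0$. This proves \eqref{sl21}.

Finally, $\g R=[P,Q]R=0$. Lemma \ref{jacobi}(c) also gives $[R,R]P=0$, and so $[R,R]=0$. Thus $R=K$.
\end{proof}

\begin{theorem}\label{GL}
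Up to isomorphism, the supergroups with even part $\GL_2$ are exactly those represented by the following pairs.
\begin{enumerate}
\item[(A)] $M$ is any $G$-module and $[x,y]=\beta(x,y)I$, where $\beta$ is an inert form on $M$. Here $K=\rad\beta$.
\item[(B)] $M=W\oplus\bar\s$, where $W$ is a $G$-module with $\s W=0$ and $\bar\s=\s\otimes\Det^t$, $t\in\mathbb{Z}$. The bracket is
\[[w+\bar a,w'+\bar a']=\beta(w+\bar a,w'+\bar a')I+\varphi(w)a'+\varphi(w')a,\]
where $\beta$ is an inert form on $M$ and $\varphi:W\to\Det^{-t}$ is a nonzero $G$-homomorphism. Here $K=\ker\varphi\cap\rad\beta$.
\item[(C)] $M=P\oplus P^*\oplus K$, where $P=V\otimes\Det^{t-1}$ with $p\nmid2t-1$, and $K$ is a $G$-module with $\g K=0$. The bracket is given by \eqref{sl21} and $[K,M]=0$.
\end{enumerate}
No supergroup belongs to two of these types.
\end{theorem}
\begin{proof}
If $\beta$ is inert, the pair is of type (A) when $\{\ ,\ \}=0$, and of type (B) otherwise, by Proposition \ref{inert}. If $\beta$ is not inert, it is of type (C) by Proposition \ref{noninert}. These conditions exclude one another and are preserved by isomorphisms.

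Conversely, all the listed brackets are symmetric and equivariant. The identity $[v,v]v=0$ holds in (A) because $\beta$ is inert. In (B) we use in addition that $a$ kills $w+\bar a$. In (C) it was checked after \eqref{sl21}. The kernels can be read off from the formulas.
\end{proof}

\section{Comparison and concluding remarks}

Consider a pair of type (B). Since $\s W=0$ and $\s\bar\s=\bar\s$, invariance gives $\beta(W,\bar\s)=0$. By Schur's lemma, $\beta(\bar a,\bar a')=c\,\mathrm{tr}(aa')$ for a scalar $c$, and $c=0$ unless $t=0$. The pair is thus encoded by the data $(t,W,\varphi,b,c)$, where $b$ is the restriction of $\beta$ to $W$. The named families of type (B) in \cite{zub} are the following.
\begin{itemize}
\item $\mathbb{K}(t)$: $W=\Det^{-t}$, $\varphi=\mathrm{id}$, $b=0$ and $c=0$.
\item $\mathbf{Q}(2;a,c)$, for scalars $a,c$ not both zero: $t=0$, $W=\Bbbk$, $\varphi=\mathrm{id}$ and $b(1,1)=a$.
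\item $\mathbb{S}(t)$, for $t\neq0$ and $p\mid t$: $W=\Det^t\oplus\Det^{-t}$, $\varphi$ is the second projection, and $b$ is the natural pairing of the summands.
\end{itemize}

In general the supergroup is reductive if and only if $\ker\varphi\cap\rad b=0$. Then either $\rad b$ is a line complementary to $\ker\varphi$, or $b$ is nondegenerate and $\varphi=b(w_0,\cdot\,)$ for some $w_0\in W$ of central weight $2t$. The finer list in \cite{zub} comes from separating these possibilities:
\begin{center}
\begin{tabular}{l|l|l}
 & $t=0$ & $t\neq0$\\ \hline
$\rad b\neq0$ & $\mathbb{K}(0)$; case a) with $a=0$ & $\mathbb{K}(t)$; case $3'$\\
$\rad b=0$, $b(w_0,w_0)\neq0$ & case a) with $a\neq0$ & impossible\\
$\rad b=0$, $b(w_0,w_0)=0$ & case b) & $\mathbb{S}(t)$; case $2'$
\end{tabular}
\end{center}
The labels are those of the introduction of \cite{zub}. The components $W_j$ with $j\neq\pm2t$ form an orthogonal summand, which is the one split off in \cite[Proposition 5.7]{zub}. The reductive pairs of type (A) are those of \cite[Proposition 5.2]{zub}, and the reductive pairs of type (C) are case $4'$.

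\begin{rem}\label{corrections}
Theorem \ref{GL} differs from the list in \cite{zub} in two respects.

First, the supergroups $\mathbb{L}(t)$ of \cite[Proposition 5.18(2)]{zub} do not exist. The proposed odd part is $\Det^t\oplus(\s\otimes\Det^t)\oplus(\s\otimes\Det^{-t})$, with $p\mid t$. For suitable vectors $w$, $\bar e$, $\bar f$ in the three summands, the proposed brackets satisfy $[w,\bar f]=f$, $[w,\bar e]=0$ and $[\bar e,\bar f]\in\Bbbk I$. Since $I$ acts as zero, Lemma \ref{jacobi}(c) would give $f\bar e=0$, which is false.

Second, the values $a=c=0$ in case a) and $c=0$ in case b) are excluded in \cite{zub}, but they do occur. For examples take $t=0$, $c=0$, the trivial module $W=\Bbbk^2$, and $\varphi(w)=w_1$. Then take $b(w,w')=w_2w_2'$ in the first case and $b(w,w')=w_1w_2'+w_2w_1'$ in the second.
\end{rem}

Finally we consider isomorphisms. Put $\sigma(g)=\det(g)^{-1}g$. This automorphism of $G$ fixes $\SL_2$ and inverts the center. Let $W^\sigma$ denote the module $W$ twisted by $\sigma$.

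\begin{pr}\label{iso}
Two pairs of type {\rm(B)}, with data $(t,W,\varphi,b,c)$ and $(t',W',\varphi',b',c')$, are isomorphic if and only if the following holds, possibly after replacing the first data by $(-t,W^\sigma,\varphi,-b,-c)$. We have $t=t'$, and there are $\lambda\in\Bbbk^\times$ and a $G$-isomorphism $u:W\to W'$ carrying $b$ to $b'$ such that $\varphi=\lambda\varphi'u$ and $c=\lambda^2c'$. Moreover:
\begin{enumerate}
\item $\mathbb{K}(t)\simeq\mathbb{K}(t')$ if and only if $t=\pm t'$, and the same is true for $\mathbb{S}(t)$.
\item $\mathbf{Q}(2;a,c)\simeq\mathbf{Q}(2;a',c')$ if and only if $(a,c)=(\alpha a',\alpha^{-1}c')$ for some $\alpha\in\Bbbk^\times$.
\item $\mathbb{H}(t)\simeq\mathbb{H}(t')$ if and only if $t=t'$ or $t+t'=1$.
\end{enumerate}
\end{pr}
\begin{proof}
An automorphism of $G$ is inner on $\SL_2$ and fixes or inverts the center. So it equals $1$ or $\sigma$ up to an inner automorphism, and inner automorphisms extend to automorphisms of any pair. The differential of $\sigma$ fixes $\s$ and negates $I$, so twisting a pair by $\sigma$ changes its data as stated. An isomorphism that is the identity on $G$ preserves $\s M$ and $M^{\s}$. It therefore forces $t=t'$, and it consists of a scalar $\lambda$ on $\bar\s$ and a $G$-isomorphism $u:W\to W'$. The three conditions say that it preserves the bracket.

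For (1), the condition is necessary by the above. Twisting by $\sigma$ turns $\mathbb{K}(t)$ into $\mathbb{K}(-t)$. It turns $\mathbb{S}(t)$ into $\mathbb{S}(-t)$ after a change of sign on $\ker\varphi$.

In (2) we have $u=\lambda^{-1}$, so the conditions read $(a,c)=(\alpha a',\alpha^{-1}c')$ with $\alpha=\lambda^{-2}$. Twisting by $\sigma$ has the same effect as $\alpha=-1$.

For (3), the set of central weights $\{\pm(2t-1)\}$ is an invariant of $\mathbb{H}(t)$. Conversely, the derivation of \eqref{sl21} in Proposition \ref{noninert} applies equally with $P$ and $Q$ interchanged, and gives $\mathbb{H}(t)\simeq\mathbb{H}(1-t)$.
\end{proof}

\end{document}
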